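\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Real Moment Maps and Spherical Branching\\ at Bounded Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heckman and Zhao \cite{HZ} obtained the pushforward of the invariant measure on a real flag manifold under a real moment map as a weak limit of rescaled branching coefficients of spherical functions. We prove that, before rescaling, one measure can be transported to the other without moving any mass farther than a constant, which is the same for all highest weights. The convergence has exact order $1/n$ in every Wasserstein distance $W_p$, $1\le p\le\infty$. We prove the same rate for prequantized compact Hamiltonian manifolds with an involution. Finally, a spherical constituent need not have a positive branching coefficient, but it always has one after the weights are doubled. This answers two questions from \cite{HZ}.
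\end{abstract}

\section{Introduction}

Consider a central configuration of $n$ bodies in a Euclidean space $E$ of even dimension, with inertia operator $X$. Each orthogonal complex structure $J$ on $E$ determines a rigid motion, whose angular momentum has, up to scale, the spectrum of the Hermitian operator $X+JXJ^*$. These spectra fill a convex polytope \cite{CJ}. Heckman and Zhao \cite{HZ} derived this fact from the real convexity theorem of O'Shea and Sjamaar \cite{OS}, and went on to study how the spectra are distributed.

Their result concerns an inclusion $U/K\subset U'/K'$ of compact symmetric spaces. A spherical highest weight $\lambda'$ of $U'$ gives two probability measures on the restricted Weyl chamber of $U/K$. The first, $m_{\lambda'}$, consists of the coefficients in the expansion $\phi_{\lambda'}|_U=\sum m_{\lambda'}(\lambda)\phi_\lambda$ of the spherical function. The second, $\nu_{\lambda'}$, is the pushforward of the invariant measure on the orbit $K'\lambda'$ under the real moment map. By \cite[Theorem 6.8]{HZ}, the measure $m_{n\lambda'}$, rescaled by $1/n$, converges weakly to $\nu_{\lambda'}$.

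We shall prove in Theorem \ref{main} that
\[ W_\infty(m_{\lambda'},\nu_{\lambda'})\le C\qquad\text{for all }\lambda'. \]
In other words, there are random variables with these two laws which never differ by more than $C$. The weight may be singular and need not tend to infinity along a ray. The bound is optimal up to the value of $C$.

Such a bound has to control the measures also where they are very small or very large. Already in the real Horn problem the density of $\nu_{\lambda'}$ can be unbounded inside the polytope \cite{CZ}. Our main geometric step shows that the pushforward under a real moment map is nevertheless always a \emph{doubling} measure. This allows us to replace a transport with small tails, which comes from Fourier analysis, by one with no tails.

The paper \cite{HZ} closes with three questions. The first asks whether every spherical constituent has a positive coefficient, and is settled by Theorem \ref{positive}. The second asks for an extension to the general Hamiltonian setting. Theorem \ref{general} provides it, with the optimal rate and without a K\"ahler hypothesis. The third asks for the distribution of the angular momenta. Here we obtain an explicit approximation with error $O(1/n)$, but no closed formula.

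\section{Real moment maps and spherical vectors}

Let $U$ be a compact connected Lie group with an involution $\theta$, and let $K$ be the identity component of $U^\theta$. As in \cite{HZ} we write
\[ \fr u=\fr k+i\fr s,\qquad \fr g=\fr k+\fr s,\qquad \fr p=i\fr u=\fr s+i\fr k, \]
and $G=K\exp\fr s$. The conjugation $X\mapsto\bar X$ of $\fr p$ is $+1$ on $\fr s$ and $-1$ on $i\fr k$. We fix an inner product on $\fr p$ invariant under conjugation and under the adjoint action $X\mapsto uX$. Choose maximal commutative subspaces $\fr a\subset\fr s$ and $\fr a\subset\fr h\subset\fr p$, with closed Weyl chambers $\fr a_+=\fr h_+\cap\fr a$. Let $q(X)$ be the point of $UX$ in $\fr h_+$. The map $q$ is $1$-Lipschitz, and for $X\in\fr s$ it gives the point of $KX$ in $\fr a_+$. Balls $B(\xi,r)$ are open, and the constant $C$ may change from line to line.

\begin{definition}
A real Hamiltonian manifold is a connected Hamiltonian $U$-manifold $(M,\omega)$, with moment map $\mu:M\to\fr p$, together with an antisymplectic involution $\tau$ such that $M^\tau\ne\emptyset$, $\tau(ux)=\theta(u)\tau(x)$ and $\mu(\tau x)=\overline{\mu(x)}$. We put $F=q\circ\mu$ and $\Delta=F(M)\cap\fr a$.
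\end{definition}

We use the convexity theorems in the following form. The first part is due to Kirwan, Hilgert--Neeb--Plank and Sjamaar; see \cite[Theorems 2.2, 4.2 and Corollary 2.8]{Kn}. The second is \cite[Theorem 3.1]{OS}.

\begin{theorem}\label{convex}
If $\mu$ is proper, then $F(M)$ is closed, convex and locally polyhedral, and $F:M\to F(M)$ is open. Moreover $F(M^\tau)=\Delta$.
\end{theorem}

Let $L_+\subset\fr a_+$ be the set of highest weights of the irreducible representations $V(\lambda)$ of $U$ with a nonzero $K$-fixed vector. Their spherical functions are given on $G$ by
\begin{equation}\label{HC}
\phi_\lambda(g)=\int_K e^{(\lambda,A(gk))}\,dk,
\end{equation}
where $A:G\to\fr a$ is the Iwasawa projection \cite{Hel}. The labels in \cite{HZ} differ from ours by the Weyl vector, which changes our upper bounds only by a constant.

Let $v\ne0$ be a $K$-fixed vector in a finite dimensional unitary representation of $U$, with isotypic components $v_\lambda$. Its \emph{spectral measure} is the probability measure $m(\lambda)=\|v_\lambda\|^2/\|v\|^2$ on $L_+$. It satisfies
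\begin{equation}\label{spectral}
\langle uv,v\rangle=\|v\|^2\sum_\lambda m(\lambda)\phi_\lambda(u).
\end{equation}

\begin{definition}
An amplitude on a probability space $\Omega$ is a measurable function $b(x,X)$ on $\Omega\times\{X\in\fr s:|X|<\varepsilon\}$, smooth in $X$, such that $b(x,0)=1$ and the $X$-derivatives of each order $\ge0$ are bounded.
\end{definition}

The next formula is due to Duistermaat.

\begin{proposition}\label{linear}
There is an amplitude $b_0$ on $K$, independent of $\lambda\in L_+$, such that
\[ \phi_\lambda(\exp iX)=\int_K e^{i(k\lambda,X)}b_0(k,X)\,dk\qquad(X\in\fr s,\ |X|<\varepsilon). \]
\end{proposition}

\begin{proof}
The center contributes a character, so let $G$ be semisimple. By the main theorem of \cite{Du} there is a real analytic map $\Psi:\fr s\to K$ with two properties: $A(\exp(\Psi(X)^{-1}X))$ is the orthogonal projection of $X$ on $\fr a$, and $k\mapsto k\Psi(k^{-1}X)$ is a diffeomorphism of $K$ for every $X$. Substituting this diffeomorphism in \eqref{HC} gives $\phi_\lambda(\exp X)=\int_K e^{(k\lambda,X)}j(k,X)\,dk$. The Jacobian $j$ is real analytic and $j(k,0)=1$. Continue analytically in $X$ near $0$, and put $b_0(k,X)=j(k,iX)$.
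\end{proof}

\section{The doubling theorem}

\begin{definition}
A nonzero locally finite measure $\nu$ on a closed convex set $\Delta$ is $D$-doubling if
\begin{equation}\label{doubling}
\nu(B(\xi,2r))\le D\,\nu(B(\xi,r))
\end{equation}
for all $\xi\in\Delta$ and $r>0$. Its support is then all of $\Delta$.
\end{definition}

\begin{theorem}\label{thmD}
Let $M$ be a compact real Hamiltonian manifold, $N$ a nonempty union of components of $M^\tau$, and $\sigma$ a smooth positive $K$-invariant measure on $N$. Then $F_*\sigma$ is doubling on $\Delta$.
\end{theorem}

The proof is an induction over local normal forms. A \emph{model} $(U,H,V)$ consists of a group $U$ with involution as above, a closed $\theta$-stable subgroup $H$, and a unitary $H$-module $V$ with an antiunitary involution satisfying $\overline{hv}=\theta(h)\bar v$. Let $\fr m\subset\fr p$ be the orthogonal complement of $i\Lie H$, and let $\mu_V:V\to\fr m^\perp$ be the quadratic moment map. The reduction $U\times_H(\fr m\times V)$ of $T^*U\times V$ is a real Hamiltonian manifold with
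\[ \mu[u,Y,v]=u(Y+\mu_V(v)),\qquad \tau[u,Y,v]=[\theta(u),\bar Y,\bar v]. \]
Half its dimension, $\dim\fr m+\dim_{\mathbb C}V$, is called the \emph{size} of the model. Put
\[ f(Y,v)=q(Y+\mu_V(v)),\qquad P=f(\fr m\times V)\cap\fr a, \]
and note that $|Y|\le|f(Y,v)|$. Let $\fr m_\R\times V_\R$ be the fixed space of conjugation. Restrict its Lebesgue measure to $|v|^2\le t$, and denote the pushforward under $f$ by $\nu^t$. We call the model \emph{good} if for some $C\ge1$
\begin{equation}\label{good}
\nu^t(B(\xi,2r))\le C\,\nu^{Ct}(B(\xi,r))\qquad(\xi\in P,\ 0<r\le t).
\end{equation}

The real normal form theorem \cite[Section 7]{OS} says the following. Let $x\in M^\tau$ with $\alpha=\mu(x)\in\fr a_+$. There is a model $(U_\alpha,U_x,V)$, the \emph{local model} at $x$, such that $M$ near $Ux$ is identified with $U\times_{U_x}(\fr m\times V)$ near the zero section. Here $x=[1,0,0]$, the involution is given by the formula above, and $\mu[u,Y,v]=u(\alpha+Y+\mu_V(v))$. The local model has size $(\dim M-\dim U\alpha)/2$. We use for $U_\alpha$ the chamber containing $\fr h_+$, so that $F=\alpha+f(Y,v)$ near $x$.

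\begin{lemma}\label{local}
Let $\mu$ be proper, let $N$ and $\sigma$ be as in Theorem \ref{thmD}, and put $\nu=F_*\sigma$. Let $\alpha\in\Delta$, and suppose that the local models at all points of $N\cap\mu^{-1}(\alpha)$ are good. Then there are $D,r_0>0$ such that \eqref{doubling} holds for $\xi\in\Delta\cap B(\alpha,r_0)$ and $r<r_0$. If the support of $\nu$ contains $\alpha$, then it contains $\Delta\cap B(\alpha,r_0)$.
\end{lemma}

\begin{proof}
Let $x\in N\cap\mu^{-1}(\alpha)$. The involution is linear in the chart $[\exp W,Y,v]$, $W\perp\fr u_x$. Hence $N$ has coordinates $W\in\fr k\cap\fr u_x^\perp$ and $(Y,v)\in\fr m_\R\times V_\R$ near $x$. In these coordinates $\sigma$ is comparable to Lebesgue measure, and $F$ does not depend on $W$. Since $F$ is open onto $F(M)$, we have $\xi-\alpha\in P$ for all $\xi\in\Delta$ near $\alpha$.

Apply \eqref{good} with a fixed $t$ so small that the ball $|v|^2\le Ct$ fits in the chart. For small $r$ and $|\xi-\alpha|$, the variable $Y$ stays in the chart as well, because $|Y|\le|f|$. We obtain a neighborhood $O$ of $x$ in $N$ with
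\[ \sigma(O\cap F^{-1}B(\xi,2r))\le C\nu(B(\xi,r)). \]
Finitely many $K$-translates of such neighborhoods cover $N\cap F^{-1}(\alpha)$. By properness they cover $N\cap F^{-1}B(\alpha,3r_0)$ for small $r_0$, and summation gives the first claim. For the second, start with a ball around $\xi$ of radius less than $r_0$ containing $\alpha$, and halve its radius repeatedly.
\end{proof}

\begin{proposition}\label{models}
Every model is good.
\end{proposition}

\begin{proof}
Consider models of size $s$, and assume that all smaller ones are good. Let $\fr z$ denote the space of $U$-fixed vectors in $\fr m$.

\emph{Case 1: $\fr z\ne0$.} The group $U_1=H^0[U,U]$ is compact, connected and $\theta$-stable, and $i\Lie U_1=\fr z^\perp$. The model $(U_1,H^0,V)$ is smaller, hence good. Marking its data by the index $1$, we have $f(Z+Y_1,v)=Z+f_1(Y_1,v)$ for $Z\in\fr z$. So $P=(\fr z\cap\fr s)\times P_1$, and $\nu^t$ is the product of Lebesgue measure and $\nu_1^t$. Two applications of \eqref{good} for $\nu_1^t$ give \eqref{good} for $\nu^t$.

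\emph{Case 2: $\fr z=0$.} If $\fr m_\R\times V_\R=0$, then $V=0$ and $\Lie H$ contains the ideal $i\fr s+[\fr s,\fr s]$ of $\fr u$. Thus $U\fr m\perp\fr s$ and $P=\{0\}$, and \eqref{good} is trivial. We exclude this possibility.

Let the circle, with inversion as its involution, act on $V$ by scalars. Then $\hat M=U\times_H(\fr m\times V)$ is a real Hamiltonian manifold for $\hat U=U\times S^1$, with the \emph{proper} moment map $\hat\mu=(\mu,|v|^2)$. The dilation $[u,Y,v]\mapsto[u,t^2Y,tv]$ multiplies $\hat\mu$ by $t^2$. By Theorem \ref{convex},
\[ \hat P=\{(f(Y,v),|v|^2):Y\in\fr m,\ v\in V\}\cap(\fr a\times\R) \]
is therefore a convex polyhedral cone. It projects onto $P$. It contains no line: a line through $0$ in the chamber is central, its last coordinate would have to vanish, and so it would lie in $\fr z$. Consequently $\hat P\setminus\{0\}$ is connected.

Let $\hat\nu$ be the pushforward of Lebesgue measure on $\fr m_\R\times V_\R$ under $(f,|v|^2)$. It is also the pushforward of a smooth positive invariant measure on the component $N=K\times_{K\cap H}(\fr m_\R\times V_\R)$ of $\hat M^\tau$. We claim that $\hat\nu$ is doubling on $\hat P$.

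Take $y\in N$ with $\alpha=\hat\mu(y)\in\hat P\setminus\{0\}$. Differentiating the dilation shows that $\alpha$ lies in the image of $d\hat\mu_y$, and so is orthogonal to $i\Lie\hat U_y$. Thus $\alpha$ is a nonzero $\hat U_\alpha$-fixed vector in the space $\fr m$ of the local model at $y$. That model has size at most $s$, so it is good by induction or by Case 1. Hence Lemma \ref{local} applies at every nonzero point of $\hat P$.

It follows that the support of $\hat\nu$ meets $\hat P\setminus\{0\}$ in a nonempty open and closed subset, and so equals $\hat P$. To check \eqref{doubling} we may assume, by homogeneity, that $\max(|\xi|,r)=1$. For small $r$ we use Lemma \ref{local} and compactness of the unit sphere. For the remaining $r$, the mass $\hat\nu(B(\xi,r))$ is bounded below by compactness, while $\hat\nu(B(0,3))<\infty$. This proves the claim.

It remains to remove the last coordinate. Let $\xi\in P$ and $r\le t$, and choose a maximal $r$-separated set $\{\zeta_i\}$ in $\hat P\cap(B(\xi,2r)\times[0,t])$. By Hoffman's bound \cite{Ho}, the nonempty fibers of a linear map on a polyhedron vary Lipschitz continuously in the Hausdorff distance. So there are $\zeta_i'\in\hat P$ above $\xi$ with $|\zeta_i'-\zeta_i|\le Cr$. The balls $B(\zeta_i',r)$ have bounded overlap, because the $\zeta_i$ are separated. Therefore
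\[ \nu^t(B(\xi,2r))\le\sum_i\hat\nu(B(\zeta_i,r))\le C\sum_i\hat\nu(B(\zeta_i',r))\le C\nu^{Ct}(B(\xi,r)).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Lemma \ref{local} now applies at every point of $\Delta$. The support of $F_*\sigma$ is open and closed in $\Delta$, hence equal to $\Delta$. By compactness, the lemma gives \eqref{doubling} uniformly for small $r$, and the masses of larger balls are bounded below.
\end{proof}

\section{Transport over a bounded distance}

For probability measures $\nu,\pi$ on a compact subset of $\fr a$, let $W_p(\nu,\pi)$ be the infimum of $\|\xi-\eta\|_{L^p}$ over pairs of random variables with laws $\nu$ and $\pi$. This distance increases with $p\in[1,\infty]$. By Strassen's theorem \cite{St}, we have $W_\infty(\nu,\pi)\le R$ if and only if $\pi(S)\le\nu\{\operatorname{dist}(\cdot,S)\le R\}$ for all closed sets $S$. In this section $\Delta\subset\fr a_+$ is any compact convex set.

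\begin{lemma}\label{tails}
Let $\nu$ be a probability measure on $\Delta$ satisfying \eqref{doubling} for $\xi\in\Delta$ and $r\ge r_0$. Let $\pi=\int\pi_\xi\,d\nu(\xi)$, where the $\pi_\xi$ are probability measures on $\Delta$ with
\begin{equation}\label{tail}
\pi_\xi\{\eta:|\eta-\xi|\ge t\}\le C_0t^{-\gamma}\qquad(t>0).
\end{equation}
If $2^\gamma\ge2D$, then $W_\infty(\nu,\pi)\le3R$, where $R=\max(r_0,(2C_0D)^{1/\gamma})$.
\end{lemma}

\begin{proof}
Let $h:\Delta\to\R$ be the distance to a nonempty closed set $S\subset\Delta$. Put $T=\{R<h<3R\}$ and $T_j=\{2^jR<h\le2^{j+1}R\}$. We claim that $\nu(T_j)\le D^{j+1}\nu(T)$ for $j\ge0$.

This is clear for $j=0$. Choose a maximal $2R$-separated set $\{\xi_i\}$ in $\{h=2R\}$. The sets $\Delta\cap B(\xi_i,R)$ are disjoint and lie in $T$. For $j\ge1$ the segment from a point of $T_j$ to a nearest point of $S$ crosses $\{h=2R\}$. Hence the balls $B(\xi_i,2^{j+1}R)$ cover $T_j$, and the claim follows. Now
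\[ \pi(S)\le\nu\{h\le R\}+\nu(T)\sum_{j\ge0}C_0(2^jR)^{-\gamma}D^{j+1}\le\nu\{h<3R\}, \]
and Strassen's theorem applies.
\end{proof}

The next proof uses smoothing by a kernel with compactly supported Fourier transform, as in the Berry--Esseen theorem. We give the kernel a polynomial tail, so that it remains positive after perturbation.

\begin{proposition}\label{transport}
Let $(\Omega,\sigma)$ be a probability space with an amplitude $b$, and let $y:\Omega\to\fr s$ be measurable. Suppose that $\nu=(q\circ y)_*\sigma$ is a $D$-doubling measure on $\Delta$, and that $m$ is a probability measure on $L_+\cap\Delta$ with
\begin{equation}\label{fourier}
\sum_\lambda m(\lambda)\phi_\lambda(\exp iX)=\int_\Omega e^{i(y(x),X)}b(x,X)\,d\sigma(x)\qquad(|X|<\varepsilon).
\end{equation}
Then $W_\infty(m,\nu)\le C$. Apart from the fixed group data, $C$ depends only on $D$, $\varepsilon$ and the bounds for the derivatives of $b$.
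\end{proposition}

\begin{proof}
Shrink $\varepsilon$ so that Proposition \ref{linear} holds. Multiply $b$ and $b_0$ by a smooth cutoff with support in $|X|<\varepsilon$ which equals $1$ for $|X|\le\varepsilon/2$. They become the Fourier transforms $\int e^{i(\xi,X)}\beta(\xi)\,d\xi$ of functions $\beta_x$ and $\beta^0_k$ on $\fr s$. These have integral $1$ and form a bounded set in Schwartz space.

Choose $\gamma$ with $2^\gamma\ge8D^4$, and put $l=\gamma+\dim\fr s$. Convolve $(1+|\xi|^2)^{-l/2}$ with a nonzero nonnegative Schwartz function whose Fourier transform is supported in the unit ball. After normalization we get a probability density $w$ on $\fr s$, comparable to $(1+|\xi|)^{-l}$, with $|\nabla w|\le Cw$. In particular
\[ |w(\xi-\eta)-w(\xi)|\le C|\eta|(1+|\eta|)^lw(\xi). \]
For $w_R(\xi)=R^{-\dim\fr s}w(\xi/R)$ and $R\ge1$ it follows that $|w_R*\beta-w_R|\le(C/R)w_R$ for each of our functions $\beta$. Fix $R\ge\max(1,C,2/\varepsilon)$. Then $p_x=\operatorname{Re}(w_R*\beta_x)$ and $p^0_k=\operatorname{Re}(w_R*\beta_k^0)$ are probability densities bounded by $2w_R$.

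Insert Proposition \ref{linear} in \eqref{fourier} and multiply by the Fourier transform of $w_R$. Inverting and taking real parts, we find
\[ \sum_\lambda m(\lambda)\int_Kp_k^0(\xi-k\lambda)\,dk=\int_\Omega p_x(\xi-y(x))\,d\sigma(x). \]
Let $\pi$ be the pushforward of this probability density under $q$, followed by the nearest point projection on $\Delta$. Both maps are $1$-Lipschitz. So $\pi$ is obtained from $\nu$, and also from $m$, by a kernel satisfying \eqref{tail} with a controlled constant $C_0$. Lemma \ref{tails} gives $W_\infty(\nu,\pi)\le C_1$.

To apply the lemma to $m$, we show that $m$ is doubling on large scales. Let $\xi\in\Delta$, and define $t_0$ by $C_0t_0^{-\gamma}=1/2$. For $r\ge t_0+4C_1$ we have
\begin{equation}\label{upper}
m(B(\xi,r))\le2\pi(B(\xi,r+t_0))\le2D\,\nu(B(\xi,r)).
\end{equation}
In the other direction,
\begin{align*}
D^{-2}\nu(B(\xi,r))&\le\nu(B(\xi,r/4))\le\pi(B(\xi,r/2))\\
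&\le m(B(\xi,r))+\sum_{j\ge0}C_0(2^{j-1}r)^{-\gamma}m(B(\xi,2^{j+1}r)).
\end{align*}
By \eqref{upper} the last sum is at most $Cr^{-\gamma}\nu(B(\xi,r))$. Thus $\nu(B(\xi,r))\le2D^2m(B(\xi,r))$ for all $r$ beyond a controlled constant. For these $r$ the measure $m$ satisfies \eqref{doubling} with constant $4D^4$. Lemma \ref{tails} now bounds $W_\infty(m,\pi)$, and the triangle inequality finishes the proof.
\end{proof}

The doubling property also gives a lower bound.

\begin{lemma}\label{lower}
Let $\delta>0$ be such that distinct points of $L_+$ are at least $6\delta$ apart, and suppose $\operatorname{diam}\Delta\ge6\delta$. If $\nu$ is a $D$-doubling probability measure on $\Delta$ and $m$ is a probability measure on $L_+\cap\Delta$, then $W_1(m,\nu)\ge\delta/(1+D^2)$.
\end{lemma}

\begin{proof}
For each $\lambda\in L_+\cap\Delta$ choose $\xi_\lambda\in\Delta$ at distance $2\delta$ from $\lambda$. The balls $B(\xi_\lambda,\delta)$ are disjoint from each other and from $S=\bigcup_\lambda B(\lambda,\delta)$. Also $\nu(B(\lambda,\delta))\le D^2\nu(B(\xi_\lambda,\delta))$, whence $\nu(S)\le D^2(1-\nu(S))$. All mass outside $S$ has to move at least $\delta$.
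\end{proof}

\section{Branching of spherical functions}

Let $U<U'$ be compact connected groups with compatible involutions and inner products. Objects belonging to $U'$ carry a prime, and $\mu:\fr s'\to\fr s$ is the orthogonal projection. For $\lambda'\in\fr a'_+$, let $\nu_{\lambda'}$ be the pushforward of the normalized Haar measure of $K'$ under $k\mapsto q\mu(k\lambda')$. Its support $\Delta_{\lambda'}$ is the polytope $\Delta$ of the real Hamiltonian $U$-manifold $U'\lambda'$, whose real locus is $K'\lambda'$ \cite[Section 2]{OS}. For $\lambda'\in L'_+$, let $m_{\lambda'}$ be the spectral measure, with respect to $U$, of the $K'$-fixed vector in $V'(\lambda')$. Thus $\phi_{\lambda'}|_U=\sum m_{\lambda'}(\lambda)\phi_\lambda$.

\subsection*{The uniform bound}

\begin{theorem}\label{main}
There is a constant $C$ such that
\[ W_\infty(m_{\lambda'},\nu_{\lambda'})\le C\qquad\text{for all }\lambda'\in L'_+, \]
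and $W_1(m_{\lambda'},\nu_{\lambda'})\ge1/C$ whenever $\operatorname{diam}\Delta_{\lambda'}\ge C$. In particular, unless $\Delta_{\lambda'}$ is a point, we have for large $n$ and all $1\le p\le\infty$
\[ \frac1{Cn}\le W_p\Bigl(\sum_\lambda m_{n\lambda'}(\lambda)\delta_{\lambda/n},\ \nu_{\lambda'}\Bigr)\le\frac Cn. \]
\end{theorem}

\begin{proof}
We first show that the $\nu_{\lambda'}$ have a common doubling constant. Consider the model $(U'\times U,H,0)$, with $H$ the diagonal copy of $U$. Here $\fr m_\R=\{(-Y,\mu Y):Y\in\fr s'\}$. Apply Proposition \ref{models}, with the opposite chamber in the first factor. It shows that the pushforward $\hat\nu$ of Lebesgue measure on $\fr s'$ under $Y\mapsto(q'Y,q\mu Y)$ satisfies \eqref{doubling} at all points of the image.

If $\varrho$ is the pushforward of Lebesgue measure under $q'$, then $\hat\nu=\int\delta_\eta\otimes\nu_\eta\,d\varrho(\eta)$. Using the same $k\in K'$ for both measures gives $W_\infty(\nu_\eta,\nu_{\lambda'})\le|\eta-\lambda'|$. So for $\xi\in\Delta_{\lambda'}$ and $B'=B(\lambda',r/2)$,
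\begin{align*}
\varrho(B')\,\nu_{\lambda'}(B(\xi,2r))&\le\hat\nu(B'\times B(\xi,5r/2))\\
&\le D\,\hat\nu(B'\times B(\xi,r/2))\le D\,\varrho(B')\,\nu_{\lambda'}(B(\xi,r)),
\end{align*}
with $D$ independent of $\lambda',\xi,r$. Since $\varrho(B')>0$, each $\nu_{\lambda'}$ is $D$-doubling.

The highest weights of the $U$-constituents of $V'(\lambda')$ lie in the moment polytope of $U'\lambda'$ \cite{He}. Hence $m_{\lambda'}$ is carried by $\Delta_{\lambda'}$. Proposition \ref{linear} for $U'$, restricted to $X\in\fr s$, gives \eqref{fourier} with $\Omega=K'$, $y(k)=\mu(k\lambda')$ and an amplitude independent of $\lambda'$. Now apply Proposition \ref{transport} and Lemma \ref{lower}. The last assertion follows because $\nu_{n\lambda'}$ is the dilate of $\nu_{\lambda'}$ by $n$.
\end{proof}

For complex $\fr g$ and $\fr g'$ the weak limit goes back to Heckman \cite{He}. In that case there are also exact relations between multiplicities and densities; see Collins and McSwiggen \cite{CM}. The real weak limit of \cite{HZ} was examined for products of zonal polynomials by Coquereaux and Zuber \cite{CZ}. For a great circle in the two-sphere, $m_{\lambda'}$ is the discrete arcsine law, and the order $1/n$ in $W_1$ is known from Stein's method \cite{GR}. We know of no earlier rate for general symmetric pairs.

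\subsection*{Positivity of the coefficients}

Theorem \ref{main} implies that every point of $\Delta_{\lambda'}$ is within distance $C$ of a weight with positive coefficient. There is also an exact statement. For products of spherical functions, the comparison of their expansions with tensor product multiplicities has been studied in \cite{GH,BG}. The proof below is a real variant of the usual multiplication of highest weight vectors.

\begin{theorem}\label{positive}
For $\lambda\in L_+$ and $\lambda'\in L'_+$ we have
\[ m_{\lambda'}(\lambda)>0\ \Longrightarrow\ V(\lambda)\subset V'(\lambda')\ \Longrightarrow\ m_{2\lambda'}(2\lambda)>0. \]
In general the factor $2$ cannot be replaced by $1$, or by any odd number.
\end{theorem}

\begin{proof}
The first implication is clear. By \eqref{HC}, $\phi_{\lambda'}$ is real on $G'$. So the real span of the $G'$-orbit of the spherical vector is a $G'$-stable real form of $V'(\lambda')$, on which the inner product is real.

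Let $\fr g=\fr k+\fr a+\fr n$ be the Iwasawa decomposition. The highest weight vectors of weight $\lambda$ are the vectors of $\fr a$-weight $\lambda$ killed by $\fr n$ and by the centralizer of $\fr a$ in $\fr k$. These equations are real, so if $V(\lambda)\subset V'(\lambda')$ they have a real solution $v\ne0$. Likewise there is a real highest weight vector $e$ for $U'$. By the Iwasawa decomposition $K'e$ spans $V'(\lambda')$. Hence
\[ T=\int_{K'}ke\otimes ke\,dk\qquad\text{satisfies}\qquad\langle T,v\otimes v\rangle=\int_{K'}\langle ke,v\rangle^2\,dk>0. \]
Now $T$ is a spherical vector in the Cartan square $V'(2\lambda')$, while $v\otimes v$ generates a copy of $V(2\lambda)$. Thus $m_{2\lambda'}(2\lambda)>0$.

For the last claim take the diagonal $\mathrm{SO}(3)$ in $\mathrm{SO}(3)^2$, with $K=\mathrm{SO}(2)$. The spherical functions are the Legendre polynomials $P_n$. We have $V(1)\subset V(1)\otimes V(1)$, but $m_{(n,n)}(n)=(n+\frac12)\int_{-1}^1P_n^3=0$ for odd $n$.
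\end{proof}

\subsection*{The distribution of the angular momenta}

Let $\dim E=2p$. For a partition $x$ with at most $2p$ parts, expand the zonal polynomial $Z_x$ at doubled variables in Schur polynomials:
\[ \frac{Z_x(y_1,y_1,\dots,y_p,y_p)}{Z_x(1,\dots,1)}=\sum_\kappa c_x(\kappa)\frac{s_\kappa(y_1,\dots,y_p)}{s_\kappa(1,\dots,1)}. \]

\begin{corollary}
Let $X$ be a nonnegative symmetric operator on $E$, let $n\ge1$, and let $x$ consist of the integer parts of the eigenvalues of $nX$. For a uniformly distributed orthogonal complex structure $J$, the law of the ordered spectrum of $X+JXJ^*$ on $(E,J)$ is within $W_\infty$-distance $C/n$ of $\sum_\kappa c_x(\kappa)\delta_{\kappa/n}$. The constant depends only on $p$.
\end{corollary}

\begin{proof}
Take $\fr g=\fr{gl}(E,j)<\fr g'=\fr{gl}(E)$ for a fixed complex structure $j$, with the real trace form. Then $\mu(Y)=(Y+jYj^*)/2$, and the law in question is $\nu_{q'(2X)}$, as in \cite[Section 4]{HZ}. The normalized functions $Z_x(g^*g)$ and $s_\kappa(g^*g)$ are the spherical functions with highest weights $2x$ and $\kappa$ \cite[Chapter VII]{Mac}. So $c_x=m_{2x}$. Apply Theorem \ref{main}, and note that $|2x-q'(2nX)|$ is bounded.
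\end{proof}

\section{The general Hamiltonian setting}

\subsection*{The state of the real locus}

Let $M$ be a compact real Hamiltonian manifold of dimension $2d$, and let $N$ be $M^\tau$ or any nonempty union of its components. Choose a $U$-invariant compatible almost complex structure $J$ which is reversed by $\tau$; one always exists \cite[Section 2]{OS}. For the associated metric $\tau$ is an isometry, so $N$ is totally geodesic. Let $\sigma$ be its normalized Riemannian measure.

For $X\in\fr p$ write $\mu_X=(\mu,X)$, and let $X_M$ generate the flow $\exp(itX)$. Let $\mathcal L$ be an equivariant Hermitian line bundle with a connection of curvature $-i\omega$, such that $iX$ acts on sections by Kostant's formula $-\nabla_{X_M}+i\mu_X$. As part of the prequantization we fix a parallel unit section $e$ of $\mathcal L|_N$. Such a section always exists after passing to $\mathcal L\otimes\tau^*\mathcal L^{-1}$, which just doubles $\omega$ and $\mu$.

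Let $\mathcal H_n$ be the kernel of the spin$^c$ Dirac operator on $\Lambda^{0,\bullet}T^*M\otimes\mathcal L^n$. For large $n$ its odd part vanishes \cite{MM}, so it represents the equivariant index. In the K\"ahler case it is then $H^0(M,\mathcal L^n)$. Define $v_n\in\mathcal H_n$ by
\[ \langle s,v_n\rangle=\int_N\langle s(x),e(x)^n\rangle\,dx\qquad(s\in\mathcal H_n). \]
Since $\mu(N)\subset\fr s$, Kostant's formula shows that $e$, and hence $v_n$, is fixed by $K$. We shall see that $v_n\ne0$ for large $n$. Let $m_n$ be its spectral measure. For $M=U'\lambda'$ we recover $m_{n\lambda'}$.

\begin{theorem}\label{general}
There is a constant $C$ such that for all large $n$
\[ W_\infty\Bigl(\sum_\lambda m_n(\lambda)\delta_{\lambda/n},\ F_*\sigma\Bigr)\le\frac Cn. \]
Unless $\Delta$ is a point, the $W_1$-distance of these measures is at least $1/(Cn)$.
\end{theorem}

The $v_n$ are Lagrangian states in the sense of Borthwick, Paul and Uribe \cite{BPU}, studied on symplectic manifolds by Ioos \cite{Io}. Their concentration along $N$ and the asymptotics of their norms are known from these works. Debernardi and Paoletti \cite{DP} treated the component in a fixed isotype. For Theorem \ref{general} we need all isotypes at once, including those near singular values of $F$. The following analogue of Proposition \ref{linear} provides this.

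\begin{proposition}\label{state}
There is $\varepsilon>0$ such that, for large $n$, we have $v_n\ne0$ and
\[ \frac{\langle\exp(iX)v_n,v_n\rangle}{\|v_n\|^2}=\int_Ne^{in\mu_X(x)}b_n(x,X)\,d\sigma(x)\qquad(X\in\fr s,\ |X|<\varepsilon). \]
The functions $b_n$ are smooth, and their $X$-derivatives of each order are bounded uniformly in $n$. Moreover $b_n(x,0)$ is real and equals $1+O(1/n)$ uniformly in $x$.
\end{proposition}

\begin{proof}
Call a sequence $a_n$ of functions on a vector bundle with compact base \emph{regular} if
\[ a_n=a^{(0)}+n^{-1/2}a^{(1)}+O(1/n), \]
with $a^{(0)}$ even and $a^{(1)}$ odd on the fibers. The expansion is meant in the Schwartz space of smooth functions all of whose derivatives decay rapidly along the fibers. Regularity is preserved by integration over a direct summand and by fiberwise Fourier transformation.

Let $\Pi_n(z,y)$ be the component in form degree zero of the kernel of the orthogonal projection on $\mathcal H_n$. We use the expansion of Dai, Liu and Ma \cite[Proposition 4.1 and Theorem 4.18$'$]{DLM}; see also \cite{MM2}. Away from the diagonal, $\Pi_n$ is $O(n^{-\infty})$ with all derivatives. For small $Z\in T_yM$, with $\mathcal L$ trivialized by radial parallel transport,
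\[ \Pi_n(\Exp_yZ,y)=n^da_n(y,\sqrt nZ). \]
Here $a_n$ is regular on $TM$, and $a^{(0)}(y,Z)=c_1e^{-c_2|Z|^2}$ with positive constants $c_1,c_2$. (The volume factor and the change of frame in $\Lambda^{0,\bullet}$ in the cited formula are smooth and independent of $n$, so they preserve regularity.)

\emph{Step 1.} Let $x\in N$ and let $X\in\fr s$ be small. The function $\mu_X$ is $\tau$-invariant, so $p=\nabla\mu_X(x)$ lies in $T_xN$, and $X_M(x)=\pm Jp$. The velocity of the path $t\mapsto\exp(-itX)x$ is the image of $-X_M(x)$ under the differential of the flow. Integrating it in normal coordinates, we can write the path as
\begin{equation}\label{path}
t\mapsto\Exp_x(\Gamma(t,x,X)p),\qquad0\le t\le1,
\end{equation}
where $\Gamma(t,x,X):T_xN\to T_xM$ is linear, depends smoothly on its arguments, and equals $\mp tJ$ at $X=0$.

Now treat $w=(u,p)\in T_xN\oplus T_xN$ as a small independent variable. Let $y=\Exp_xu$, let $z$ be the end point of \eqref{path}, and put $\ell(x,X,w)=\Exp_y^{-1}z$. Since $JT_xN\perp T_xN$, we have $|\ell|\ge|w|/2$ for small $X$ and $w$. Consider the loop running from $x$ to $y$ to $z$ along geodesics, and back to $x$ along \eqref{path}. The holonomy of $\mathcal L$ around it is $e^{ih(x,X,w)}$, where $h$ is a symplectic area. Thus $h$ is real, smooth and $O(|w|^2)$, and it vanishes for $p=0$.

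By Kostant's formula, $(\exp(iX)v_n)(x)$ in degree zero is $e^{in\mu_X(x)}$ times the parallel transport of $v_n(\exp(-iX)x)$ back to $x$. Also $v_n(z)=\int_N\Pi_n(z,y)e(y)^n\,dy$ in degree zero, and $e$ is parallel. So $I_n(X)=\langle\exp(iX)v_n,v_n\rangle$ is given by
\[ I_n(X)=n^d\int_Ne^{in\mu_X(x)}\int_{T_xN}\chi\,a_n(y,\sqrt n\ell)\,e^{inh}\Big|_{p=\nabla\mu_X(x)}du\,dx+O(n^{-\infty}). \]
Here $\chi(x,w)$ is the Jacobian of $u\mapsto y$ times a cutoff equal to $1$ near $w=0$. The error estimate holds for all $X$-derivatives.

For a Schwartz function $a$ on $TM$ consider, suppressing $x$ and $X$,
\[ Q_a(s,w)=\chi(sw)\,a\bigl(y(sw),\ell(sw)/s\bigr)\,e^{ih(sw)/s^2}. \]
By the properties of $\ell$ and $h$, this extends smoothly to $s\in[-1,1]$ with values in Schwartz space, and it depends continuously on $a$. If $a$ is even or odd, then $Q_a(-s,-w)=\pm Q_a(s,w)$ accordingly. Taylor expansion in $s$ shows that $Q_{a_n}(n^{-1/2},w)$ is regular. Integrating over $u$ gives a regular sequence $c_n(x,X,p)$ with
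\begin{equation}\label{In}
I_n(X)=n^{d/2}\int_Ne^{in\mu_X(x)}c_n(x,X,\sqrt n\,\nabla\mu_X(x))\,dx+O(n^{-\infty}).
\end{equation}
The number $c_*=c^{(0)}(x,0,0)=\int_{\R^d}c_1e^{-c_2|u|^2}du$ is positive and independent of $x$.

\emph{Step 2.} We remove the factor $\sqrt n$ from the last argument in \eqref{In}. Write
\[ c_n(x,X,p)=\int_{T_xN}e^{i(p,Z)}\tilde c_n(x,X,Z)\,dZ, \]
with $\tilde c_n$ regular. Let $g^t$ be the geodesic flow on $TN$, and substitute $(x',Z')=g^{1/\sqrt n}(x,Z)$. This preserves $|Z|$ and the measure $dx\,dZ$. Taylor's formula along the geodesic gives
\[ n\mu_X(x)+\sqrt n\,(\nabla\mu_X(x),Z)=n\mu_X(x')+(R_n(x,Z),X), \]
where $R_n$ is independent of $X$ and $|R_n|\le C|Z|^2$. The integral in \eqref{In} therefore equals $\int_Ne^{in\mu_X(x')}B_n(x',X)\,dx'$, with
\[ B_n(x',X)=\int_{T_{x'}N}\bigl(\tilde c_ne^{i(R_n,X)}\bigr)\circ g^{-1/\sqrt n}\,dZ'. \]
All $X$-derivatives of $B_n$ are bounded uniformly in $n$.

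Let $\mathcal G$ be the generator of $g^t$; it maps even functions to odd ones. At $X=0$ the last integrand is
\[ \tilde c^{(0)}+n^{-1/2}\bigl(\tilde c^{(1)}-\mathcal G\tilde c^{(0)}\bigr)+O\bigl(n^{-1}(1+|Z'|)^{-d-1}\bigr). \]
The middle term is odd, so $B_n(x',0)=c_*+O(1/n)$.

The error in \eqref{In} can be absorbed in $B_n$, since after multiplication by $e^{-in\mu_X}$ it is still $O(n^{-\infty})$ with all $X$-derivatives. Division by $\|v_n\|^2=I_n(0)=n^{d/2}\operatorname{vol}(N)(c_*+O(1/n))$ gives $b_n$. Finally $I_n(X)=\overline{I_n(-X)}$, so we may replace $b_n(x,X)$ by its average with $\overline{b_n(x,-X)}$. This makes $b_n(x,0)$ real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Since quantization commutes with reduction, the highest weights in the equivariant index lie in $nF(M)$ \cite{MS}. Hence $m_n$ is carried by $n\Delta$. By Theorem \ref{thmD} the measure $(nF)_*\sigma$ is doubling on $n\Delta$, with a constant independent of $n$. Lemma \ref{lower} gives the lower bound.

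For large $n$ the probability measure $\sigma_n=b_n(\cdot,0)\sigma$ lies between $\sigma/2$ and $2\sigma$, so the measures $(nF)_*\sigma_n$ are uniformly doubling too. By \eqref{spectral} and Proposition \ref{state}, we can apply Proposition \ref{transport} to $(N,\sigma_n)$, with $y=n\mu$ and the amplitude $b_n(x,X)/b_n(x,0)$. We get $W_\infty(m_n,(nF)_*\sigma_n)\le C$. It remains to show that $W_\infty(F_*\sigma_n,F_*\sigma)\le C/n$.

We first balance the masses of the components $N_i$ of $N$. The relative interior of $\Delta$ lies in one open face of $\fr a_+$, so $F|_N$ is smooth over it. Choose a regular value there by Sard's theorem. Each $N_i$ maps onto $\Delta$ by Theorem \ref{thmD}, so each $F_*(\sigma|_{N_i})$ has a smooth positive density near this value. Hence there are smooth functions $\psi_i$, supported on $N_i$, for which the $F_*(\psi_i\sigma)$ are all the same probability measure. The numbers $t_i=(\sigma_n-\sigma)(N_i)$ are $O(1/n)$ and sum to zero. Subtracting $\sum t_i\psi_i\sigma$ from $\sigma_n$ thus leaves $F_*\sigma_n$ unchanged. We may therefore assume that $\sigma_n=(1+\psi)\sigma$, where $\|\psi\|_\infty\le C/n$ and $\psi$ has integral zero on each component.

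Now use Moser's argument \cite{Mo}. Solve $\operatorname{div}\nabla\varphi=\psi$ on $N$. The gradient of the Green kernel is uniformly integrable, so $\|\nabla\varphi\|_\infty\le C/n$. The flow of $-\nabla\varphi/(1+t\psi)$, $0\le t\le1$, carries $\sigma$ to $\sigma_n$ and moves each point by at most $C/n$. Since $F$ is Lipschitz, the theorem follows.
\end{proof}

\subsection*{Remaining questions}

Our constants come from compactness arguments and are not explicit. Theorem \ref{main} and the doubling property give $m_{\lambda'}(\lambda)\le C\nu_{\lambda'}(B(\lambda,1))$, and Theorem \ref{positive} suggests a converse.

\begin{question}
Is there $c>0$ such that $m_{2\lambda'}(2\lambda)\ge c\,\nu_{2\lambda'}(B(2\lambda,1))$ for all spherical weights with $V(\lambda)\subset V'(\lambda')$?
\end{question}

\begin{question}
Can the upper bound in Theorem \ref{main} be taken to be a universal multiple of $|\rho|+|\rho'|$, where $\rho$ and $\rho'$ are the restricted Weyl vectors?
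\end{question}

\end{document}
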